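\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Non-vanishing of character values of the symmetric group]{Almost all characters of the symmetric group of level up to $N^{1-o(1)}$ are non-zero on almost all classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The level of the irreducible character of $S_N$ attached to $\lambda$ is $N-\lambda_1$. We show that, at every level up to $N^{1-60/\log\log N}$, almost every character is non-zero on almost every conjugacy class. For these rows of the character table, this establishes the scarcity of zeros that Miller and Scheinerman conjecture for the whole table. We also show that the entries in these rows are equidistributed modulo primes in a suitable range.
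\end{abstract}

\section{Introduction}\label{sec1}

Confirming conjectures of Miller~\cite{Miller}, Peluse and Soundararajan~\cite{PS1,PS2} proved that almost every entry in the character table of $S_N$ is a multiple of any fixed prime, or prime power. Their work leaves open whether these entries are usually just zero, as happens for simple groups of Lie type of large rank~\cite{LM}. Simulations led Miller and Scheinerman~\cite{MS} to conjecture the opposite: the proportion of zeros should be asymptotic to $2/\log N$. The lower bound is known~\cite{BM,PS3}, and it is shown in~\cite{PS3} that three standard vanishing criteria give no more zeros than this. What is missing is a way to prove that character values are \emph{not} zero. The Murnaghan--Nakayama rule writes a typical value as a signed sum of very many terms, and one has to exclude exact cancellation.

In this paper, we exclude such cancellation for a uniformly random class and a large family of characters. Let $\chi^\lambda_\mu$ be the value of the character attached to $\lambda$ on permutations of cycle type $\mu$, and call $n=N-\lambda_1$ the \emph{level} of this character. For $n\le N/2$ there are $p(n)$ characters of level $n$, where $p$ is the partition function. When $n=o(\sqrt N)$, the Schwartz--Zippel argument recalled in Section~\ref{sec2} shows that they are non-zero on almost all classes. We know of no earlier result of this kind for typical characters of larger level. Our main theorem reaches level $N^{1-o(1)}$.

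\begin{theorem}\label{thm1}
Let $N$ be large, and let $1\le n\le N^{1-60/\log\log N}$. Apart from $O(p(n)N^{-10})$ exceptions, every irreducible character of $S_N$ of level $n$ vanishes on at most
\[
O\Big(p(N)\Big(\frac nN\Big)^{\frac16}\Big)
\]
conjugacy classes. In particular, almost all entries in the rows of the character table with $\lambda_1\ge N-N^{1-60/\log\log N}$ are non-zero.
\end{theorem}

The proof works modulo a prime. It shows that, in these rows, large primes behave quite differently from the small primes treated in~\cite{PS1}.

\begin{theorem}\label{thm2}
Let $N$ and $n$ be as above, and let $\chi^\lambda$ be a character of level $n$ outside the same exceptional set. For every prime $q\ge N^{20/\log\log N}$, the proportion of classes $\mu$ with $q\mid\chi^\lambda_\mu$ is $O(q^{-1/2}+(n/N)^{1/6})$. If also $q\le (N/n)^{1/4}$, then
\begin{equation}\label{equi}
\sum_{c \bmod q}\Big|\frac{\#\{\mu:\ \chi^\lambda_\mu\equiv c \bmod q\}}{p(N)}-\frac1q\Big|\ll q^{-\frac12}.
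\end{equation}
\end{theorem}

These results fall short of the conjecture of Miller and Scheinerman. They cover $\exp(N^{1/2-o(1)})$ of the $\exp(\Theta(N^{1/2}))$ rows, which is a vanishing proportion: a typical character has level $N-O(\sqrt N\log N)$. We do not prove that a positive proportion of the whole table is non-zero, and Theorem~\ref{thm2} says nothing about fixed primes.

Our strategy is to reveal the cycle counts of $\mu$ in order while keeping some smaller character value non-zero. This is in the spirit of Tao and Vu's work~\cite{TV} on random permanents. The recovery of a non-zero value after a run of zeros is familiar for random Hankel determinants (see~\cite{Daykin}, and~\cite{Anzis} for Jacobi--Trudi determinants). Character values are not determinants in the cycle counts, and we replace the linear algebra by a construction with rim hooks.

\section{Plan of the proof}\label{sec2}

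Write $\lambda=(N-n,\nu)$ with $\nu$ a partition of $n$, and let $m_t$ be the number of parts of $\mu$ equal to $t$. In the usual notation for symmetric functions, the \emph{character polynomial} of a partition $\kappa$ is the integer-valued function
\[
P_\kappa(m)=\Big\langle s_\kappa,\ (1-e_1+e_2-\cdots)\prod_{t\ge1}(1+p_t)^{m_t}\Big\rangle .
\]
Setting the first variable equal to $1$ in Frobenius's formula gives $\chi^\lambda_\mu=P_\nu(m)$ (see Section I.7 of~\cite{Mac}). Let $\Delta_t$ be the forward difference in $m_t$. The Murnaghan--Nakayama rule gives
\begin{equation}\label{MN}
\Delta_tP_\kappa=\sum_{\kappa'}\pm P_{\kappa'},
\end{equation}
where $\kappa'$ runs over the partitions obtained from $\kappa$ by removing a rim hook of length $t$. In particular, $P_\kappa$ involves $m_t$ only if $t$ is a hook length of $\kappa$.

We describe $\kappa$ by its Frobenius coordinates: the set $A$ of arm lengths and the set $B$ of leg lengths of its diagonal boxes. These may be any two finite sets of non-negative integers of the same size. If $t$ exceeds every element of $A\cup B$, then to \emph{peel $\kappa$ at $t$} means to delete all pairs $\alpha\in A$, $\beta\in B$ with $\alpha+\beta+1=t$. The number of pairs deleted is the \emph{weight} of the peeling.

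\begin{lemma}\label{lem1}
Suppose that peeling $\kappa$ at $t$ has weight $w$ and produces $\kappa'$. Then $P_{\kappa'}$ does not involve $m_t$. Once the other variables are fixed, $P_\kappa$ is a polynomial in $m_t$ with integer coefficients and degree at most $w$, in which the coefficient of $m_t^w$ is $\pm P_{\kappa'}$.
\end{lemma}

Let the Frobenius coordinates of $\nu$ be $\alpha_1<\dots<\alpha_d$ and $\beta_1<\dots<\beta_d$, and set $\alpha_0=\beta_0=-1$. Let $\nu^{(i)}$ be the partition with coordinates $\alpha_1,\dots,\alpha_i$ and $\beta_1,\dots,\beta_i$, and put
\[
h_i=\alpha_i+\beta_i+1,\qquad F_i=P_{\nu^{(i)}}.
\]
Thus $F_0=1$, $F_d=\chi^\lambda_\mu$, and $F_i$ involves only the $m_t$ with $t\le h_i$. Peeling $\nu^{(i)}$ at $h_i$ has weight $1$ and produces $\nu^{(i-1)}$, so $F_i$ is linear in $m_{h_i}$ with slope $\pm F_{i-1}$. For random $\mu$, the multiplicity $m_t$ is spread over about $\sqrt N/t$ values. The chain $F_0,F_1,\dots,F_d$ therefore passes from a non-zero value to zero at step $i$ with probability $O(h_i/\sqrt N)$. Since $\sum_{i=1}^d h_i=n$, this settles the range $n=o(\sqrt N)$.

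For larger $n$ we cannot rule out that the chain breaks, and we show instead that it is quickly repaired. Suppose $F_i\ne0$, but the next few terms vanish. If some later $\nu^{(j)}$ can be peeled down to $\nu^{(i)}$ using only lengths $t$ on which those vanishing terms do not depend, then $F_j$ has a fresh chance of being non-zero. To make this precise, put
\[
H=\sqrt n\,(\log N)^2,\qquad D=N^{10/\log\log N},\qquad U=1+\Big\lfloor\frac{\log\log N}{10}\Big\rfloor,
\]
and
\[
k_0=0,\qquad k_1=\lceil(\log N)^2\rceil,\qquad k_{u+1}=k_u^{100}\quad(u\ge1).
\]
Since $100^{U-1}\le(\log N)^{0.47}$, for large $N$ we have
\begin{equation}\label{kU}
k_U\le\exp(\sqrt{\log N})\le D^{\frac12}.
\end{equation}
Call $\nu$ \emph{flexible} if $h_d\le H$ and if, for all $0\le i\le d-D$ and $0\le u<U$, the partition $\nu^{(i+k_{u+1})}$ can be reduced to $\nu^{(i)}$ by a sequence of peelings at lengths exceeding $h_{i+k_u}$. For $u=0$ this always holds, by peeling at $h_{i+k_1},\dots,h_{i+1}$.

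In the two propositions below, $N$ and $n$ are as in Theorem~\ref{thm1}, so that $N/n\ge D^6$. The first says that flexibility is all that we need.

\begin{proposition}\label{prop1}
Let $\nu$ be a flexible partition of $n$, and let $\lambda=(N-n,\nu)$. Let $q\ge D^2$ be a prime, and put $Q=\min(q,(N/n)^{1/3})$. Then the proportion of partitions $\mu$ of $N$ with $q\mid\chi^\lambda_\mu$ is $O(Q^{-1/2})$. If $q\le(N/n)^{1/4}$, then \eqref{equi} holds.
\end{proposition}

The second, which is the heart of the matter, says that flexibility is typical.

\begin{proposition}\label{prop2}
All but $O(p(n)N^{-10})$ partitions of $n$ are flexible.
\end{proposition}

Some care is needed here. A peeling deletes every pair with the given sum, and the Frobenius coordinates of a typical partition have positive density. A peeling aimed at one small coordinate thus destroys a positive proportion of the others. We will first thin the coordinates out in a controlled way, and only then aim at the small ones.

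Proposition~\ref{prop1} is proved in Section~\ref{sec3}, and Proposition~\ref{prop2} in Sections~\ref{sec4} and~\ref{sec5}.

\begin{proof}[Deducing Theorems~\ref{thm1} and~\ref{thm2}]
Take as exceptional the characters for which $\nu$ is not flexible. Proposition~\ref{prop2} bounds their number, and Theorem~\ref{thm2} is then Proposition~\ref{prop1}. Since zero is a multiple of every prime, Theorem~\ref{thm1} follows on choosing any prime $q\ge N$.
\end{proof}

\section{Proof of Proposition~\ref{prop1}}\label{sec3}

We begin with the lemma on peelings.

\begin{proof}[Proof of Lemma~\ref{lem1}]
Place beads at the integers $\kappa_j-j$ for $j\ge1$. The non-negative beads are the elements of $A$, and the negative vacancies are the numbers $-1-\beta$ with $\beta\in B$. Removing a rim hook of length $t$ moves a bead down by $t$ to a vacancy, and the sign in \eqref{MN} is given by the parity of the number of beads that it passes. As $t$ exceeds all the coordinates, such a move must take some $\alpha\in A$ to some $-1-\beta$. In other words, it deletes one of the $w$ disjoint pairs with $\alpha+\beta+1=t$. The same remains true after some of these pairs have been deleted, so $\kappa'$ has no hook of length $t$.

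When a set $S$ of these pairs is deleted, the product of the signs is the sign of the resulting permutation of the beads, and so it does not depend on the order of deletion. Hence $\Delta_t^jP_\kappa=j!\sum_{|S|=j}\pm P_{\kappa\setminus S}$, and Newton's interpolation formula gives
\[
P_\kappa=\sum_{j=0}^w m_t(m_t-1)\cdots(m_t-j+1)\sum_{|S|=j}\pm P_{\kappa\setminus S}\big|_{m_t=0}.
\]
The lemma follows.
\end{proof}

We will use the standard estimate (see Section 5 of~\cite{PS1})
\begin{equation}\label{HR}
p(M)\,e^{-M/\xi}\prod_{t\ge1}(1-e^{-t/\xi})\gg M^{-\frac34},\qquad\text{where } \xi=\frac{\sqrt{6M}}{\pi}.
\end{equation}
Put $x=\sqrt{6N}/\pi$. In the \emph{independent model}, the $m_t$ are independent and $\PP(m_t=j)=(1-e^{-t/x})e^{-jt/x}$ for $j\ge0$. The next lemma is a form of results of Fristedt~\cite{Fristedt} and Pittel~\cite{Pittel}, and we include the short proof.

\begin{lemma}\label{lem2}
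If $1\le H\le x$, then the laws of $(m_t)_{t\le H}$ for a uniformly random partition of $N$ and in the independent model are at total variation distance $O((H/x)^{1/2})$.
\end{lemma}

\begin{proof}
In the independent model put $S_1=\sum_{t\le H}tm_t$ and $S_2=\sum_{t>H}tm_t$. Conditioning on $S_1+S_2=N$ gives a uniformly random partition of $N$. So the first law has density $f(S_1)$ with respect to the second, where
\[
f(M)=\frac{\PP(S_2=N-M)}{\PP(S_1+S_2=N)}.
\]
The denominator is $\gg x^{-3/2}$ by \eqref{HR}. For $|\phi|\le\pi$, the variables with $x<t\le2x$ give
\[
|\EE e^{i\phi S_2}|\le\exp\Big(-c\sum_{x<t\le2x}\sin^2(t\phi/2)\Big)\le\exp\big(-c'\min(x^3\phi^2,x)\big)
\]
with absolute constants $c,c'>0$. Thus $\int_{-\pi}^{\pi}|\phi|\,|\EE e^{i\phi S_2}|\,d\phi\ll x^{-3}$, and Fourier inversion shows that $|f(M)-f(M')|\ll|M-M'|x^{-3/2}$. Now $\EE f(S_1)=1$, and each $tm_t$ has variance at most $x^2$. Therefore
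\[
\EE|f(S_1)-1|\ll x^{-\frac32}(\operatorname{Var}S_1)^{\frac12}\le(H/x)^{\frac12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Since $N/n\ge D^6$ exceeds every fixed power of $\log N$, we have $H/x\le(n/N)^{1/3}\le1/Q$. Note also that $Q\ge D^2$. As $\chi^\lambda_\mu=F_d$ involves only the $m_t$ with $t\le H$, Lemma~\ref{lem2} allows us to work in the independent model, at the cost of an error $O(Q^{-1/2})$. All congruences below are modulo $q$.

For $t\le H$, the probabilities $\PP(m_t=j)$ decrease with $j$ and are at most $t/x$. So $m_t$ lies in any given residue class with probability at most $1/q+t/x\le2/Q$. Suppose that peeling $\kappa$ at $t\le H$ has weight $w$ and produces $\kappa'$, and let $\mathcal E$ be an event that does not involve $m_t$. Conditioning on all the other variables and using Lemma~\ref{lem1}, we obtain
\begin{equation}\label{link}
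\PP\big(\mathcal E,\ P_{\kappa'}\not\equiv0,\ P_\kappa\equiv0\big)\le\frac{2w}{Q}\,\PP(\mathcal E).
\end{equation}

Fix $0\le i\le d-D$. For $0\le u\le U$, let $\mathcal E_{i,u}$ be the event that $F_i\not\equiv0$ and $F_{i+k_v}\equiv0$ for all $1\le v\le u$. It involves only the $m_t$ with $t\le h_{i+k_u}$. For $u<U$, flexibility gives a sequence of peelings from $\nu^{(i+k_{u+1})}$ to $\nu^{(i)}$ at lengths exceeding $h_{i+k_u}$. Their weights add up to $k_{u+1}$, and we discard those of weight zero, so that all the lengths are at most $H$. If $\mathcal E_{i,u+1}$ occurs, then so does $\mathcal E_{i,u}$, and one of these peelings passes from some $\kappa$ with $P_\kappa\equiv0$ to some $\kappa'$ with $P_{\kappa'}\not\equiv0$. Summing \eqref{link} over the sequence and using \eqref{kU}, we find that
\[
\PP(\mathcal E_{i,u+1})\le\frac{2k_{u+1}}{Q}\,\PP(\mathcal E_{i,u})\le Q^{-\frac12}\,\PP(\mathcal E_{i,u}).
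\]
Hence
\begin{equation}\label{gap}
\PP(\mathcal E_{i,U})\le Q^{-\frac U2}\le Q^{-\frac12}D^{-(U-1)}\le Q^{-\frac12}N^{-\frac12}.
\end{equation}

Now let $j$ be $d-1$ or $d$, and suppose that $F_j\equiv0$. Since $F_0=1$, there is a largest $i<j$ with $F_i\not\equiv0$. If $i\le d-D$, then $i+k_U\le j$, and so $\mathcal E_{i,U}$ occurs. Otherwise $i$ is one of at most $D$ indices, and $F_i\not\equiv0$ while $F_{i+1}\equiv0$; for each $i$ this has probability at most $2/Q$ by \eqref{link}. As $d\le\sqrt N$, we conclude from \eqref{gap} that
\begin{equation}\label{final}
\PP(F_j\equiv0)\le d\,Q^{-\frac12}N^{-\frac12}+\frac{2D}{Q}\le3Q^{-\frac12}.
\end{equation}
The case $j=d$ is the first assertion.

For the second, suppose that $q\le(N/n)^{1/4}$, so that $Q=q$. Condition on all the variables other than $m_{h_d}$. By \eqref{final} with $j=d-1$, outside an event of probability $O(q^{-1/2})$ the value $F_d$ is a linear function of $m_{h_d}$ whose slope is prime to $q$. The probabilities with which $m_{h_d}$ lies in the various residue classes differ by a factor of at most $e^{qH/x}$. Finally,
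\[
qH/x\ll q(n/N)^{\frac12}(\log N)^2\le q^{-1}(\log N)^2\ll q^{-\frac12},
\]
and \eqref{equi} follows.
\end{proof}

\section{Preliminaries for the proof of Proposition~\ref{prop2}}\label{sec4}

In this section we solve a local version of our problem for homogeneous random sets. We need a version of Chernoff's bound for variables with limited dependence, which is due to Janson~\cite{Janson}.

\begin{lemma}\label{lem3}
Let $S$ be a sum of indicator variables that can be divided into $\Gamma$ classes, with the variables in each class independent. If $\EE S\le M$ and $0<E\le M$, then
\[
\PP(|S-\EE S|\ge E)\le2\exp\Big(-\frac{E^2}{4\Gamma M}\Big).
\]
\end{lemma}

\begin{proof}
For $|\xi|\le1$, H\"older's inequality gives
\[
\EE e^{\xi S/\Gamma}\le\exp\big((e^\xi-1)\EE S/\Gamma\big)\le\exp\big((\xi\,\EE S+\xi^2M)/\Gamma\big).
\]
Now apply Markov's inequality with $\xi=\pm E/(2M)$.
\end{proof}

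By a \emph{random set of density $\rho$} we mean a set containing each admissible integer independently with probability $\rho$. The next lemma describes our thinning procedure, which is a form of bracket matching.

\begin{lemma}\label{lem4}
Let $\A$ and $\B$ be sets of integers, and fix an integer $T_0$. For $r=1,2,\dots$ in turn, delete all remaining pairs $a\in\A$, $b\in\B$ with $a+b=T_0+r$.

\emph{(i)} Whether $a$ lies in $\A$ and survives $r$ steps depends only on $\A\cap[a-r,a]$ and $\B\cap(T_0-a,T_0-a+r]$. The same holds with $\A$ and $\B$ exchanged.

\emph{(ii)} Suppose that $\A$ and $\B$ are independent random subsets of $\mathbb Z$ of density $\rho\le\frac12$. The probability $\theta_r$ of the event in \emph{(i)} is the same for all $a$ and for both sets. It satisfies $\theta_0=\rho$, $\theta_{r+1}\ge\theta_r/2$, and $\theta_r\ll r^{-1/2}$ for $r\ge1$.
\end{lemma}

\begin{proof}
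An element $a$ survives $r$ steps exactly when it survives $r-1$ steps and $T_0+r-a$ is not an element of $\B$ that survives $r-1$ steps. Part (i) follows by induction.

The first assertion of (ii) follows by translation and symmetry. If $a$ survives $r$ steps and $T_0+r+1-a\notin\B$, then $a$ survives $r+1$ steps. These two events are independent by (i), so $\theta_{r+1}\ge(1-\rho)\theta_r$.

Finally, suppose that $a\in\A$ survives $r$ steps, and let $v\le r$. Each $b\in\B\cap(T_0-a,T_0-a+v]$ was deleted before the sum $a+b$ was reached, and hence together with some $a'\in\A$ with $a-v<a'<a$. Therefore
\[
S_v=|\A\cap[a-v,a-1]|-|\B\cap(T_0-a,T_0-a+v]|\ge0\qquad(1\le v\le r).
\]
Here $S_v$ is a symmetric random walk with steps in $\{0,\pm1\}$, each step being non-zero with probability $2\rho(1-\rho)\ge\rho$. It is independent of the event $a\in\A$. By the reflection principle, it stays non-negative for $r$ steps with probability $\PP(S_r\in\{0,1\})\ll(\rho r)^{-1/2}$. Thus $\theta_r\ll\rho(\rho r)^{-1/2}\le r^{-1/2}$.
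\end{proof}

A \emph{position} is a pair $(X,Y)$ of finite sets of positive integers of the same size. A \emph{move at $t$} is permitted when $t>\max(X\cup Y)$, and it deletes all pairs $a\in X$, $b\in Y$ with $a+b=t$. The \emph{top move}, at $\max X+\max Y$, is always permitted and deletes just the two largest elements.

\begin{lemma}\label{lem5}
Let $N$ be large, let $k\ge(\log N)^2$ be an integer, and put $L=k^{100}$. Suppose that $L/N\le\rho\le\frac12$. Let $\A=\{a_1<a_2<\cdots\}$ and $\B=\{b_1<b_2<\cdots\}$ be independent random sets of positive integers of density $\rho$. With probability at least $1-N^{-50}$, we have $a_L,b_L\le2L/\rho$, and the position $(\{a_1,\dots,a_L\},\{b_1,\dots,b_L\})$ can be emptied by moves at numbers exceeding $a_k+b_k$.
\end{lemma}

\begin{proof}
Put
\[
\ell=4k/\rho,\qquad R=\lceil k^{60}/\rho\rceil,\qquad T=\lfloor L/\rho\rfloor,\qquad T_0=T+R,
\]
and let $J$ be the set of integers in $(3R,T-R]$. Note that $T\le N$. With $\theta_r$ as in Lemma~\ref{lem4}, let $r$ be the least index with $\theta_r\le k^{-10}$, and write $\theta=\theta_r$. That lemma gives
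\[
r\ll k^{20}\qquad\text{and}\qquad\rho k^{-10}\le\theta\le k^{-10}.
\]
Put $E=k^{-9}\theta T$, so that $E\ge k^{80}$.

Let $\A'$ and $\B'$ be the elements of $\A\cap J$ and $\B\cap J$ that survive $r$ steps of the procedure in Lemma~\ref{lem4}. By part (i) of that lemma, they are determined by $\A\cap[1,T-R]$ and $\B\cap[1,T-R]$. Each integer in $J$ lies in $\A'$ with probability $\theta$, and likewise for $\B'$.

\medskip
\noindent\emph{Four typical properties.} We claim that, with probability at least $1-N^{-50}$, the following statements hold, as do their analogues with $\A$ and $\B$ exchanged.
\begin{enumerate}
\item[(a)] We have $a_k\le\ell/2$ and $T-R<a_L\le T+R$. Further, $|\A\cap[1,\ell]|\le8k$ and $|\A\cap[1,3R]|\le k^{61}$.
\item[(b)] For every interval $I\subset J$, we have $\big||\A'\cap I|-\theta|I|\big|\le E$.
\item[(c)] For every $t\le T$, at most $E$ pairs in $\A'\times\B'$ have sum $t$.
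\item[(d)] For every integer $0\le\sigma\le T$, among any $k$ consecutive elements of $\B'\cap(3T/4,T]$ there is an element $b$ with $b+\sigma\notin\A$.
\end{enumerate}

By Lemma~\ref{lem3} with $\Gamma=1$, property (a) fails with probability $O(e^{-ck})$ for some absolute $c>0$.

For (b), Lemma~\ref{lem4}(i) shows that each event $a\in\A'$ shares an underlying site with only $O(r+1)$ of the others. We may therefore apply Lemma~\ref{lem3} with $\Gamma\ll k^{20}$ and $M=\theta T$. For each $I$, the probability of failure is at most $2\exp(-ck^{51})$.

For (c), since $t\le T_0$, the events $a\in\A'$ and $t-a\in\B'$ depend on disjoint sets of sites, again by Lemma~\ref{lem4}(i). The expected number of pairs is thus at most $\theta^2T\le E/k$. The indicators belonging to $a$ and $a'$ share a site only if $a-a'$ is within $2r$ of $0$ or of $\pm(T_0-t)$. So Lemma~\ref{lem3} applies as before, with $E/2$ in place of $E$.

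For (d), condition on $\B$ and on $\A\cap[1,T/2]$, which together determine $\B'\cap(3T/4,T]$. For given $\sigma$ and $k$ given elements $b$ of this set, the probability that all the $b+\sigma$ lie in $\A$ is at most $2^{-k}$.

There are $O(N^2)$ cases in all, and $k\ge(\log N)^2$, so the claim follows. From now on we assume (a)--(d), and the argument is deterministic.

\medskip
\noindent\emph{Thinning.} Start from the position in the statement, and make moves at $T_0+1,\dots,T_0+r$. These are permitted by (a). By (a) and Lemma~\ref{lem4}(i), the resulting position $(X,Y)$ has $X\cap J=\A'$ and $Y\cap J=\B'$.

\medskip
\noindent\emph{Removing the small elements.} At most $16k$ elements of $X$ and $Y$ are $\le\ell$. We remove them in rounds $v=0,1,\dots$, each of which deletes at least one of them. For $0\le v\le16k$, put
\[
z_v=T-R-vk^{-6}T,
\]
so that $z_v>3T/4>\ell$. We maintain the following invariant: at the start of round $v$, the sets $X\cap(3R,z_v]$ and $Y\cap(3R,z_v]$ are obtained from $\A'\cap(3R,z_v]$ and $\B'\cap(3R,z_v]$ by deleting at most $2vE$ elements from each. This holds for $v=0$. Together with (a) and (b), it implies that
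\begin{equation}\label{count}
|X\cap[1,z]|=\theta z+O(kE),\qquad|Y\cap[1,z]|=\theta z+O(kE)\qquad(0\le z\le z_v).
\end{equation}
By symmetry we may suppose that $X$ contains an element $a\le\ell$. The round has three stages.

First, make top moves until $X$ and $Y$ both lie in $[1,z_v]$. At this point one of the two sets has lost no element $\le z_v$, so by \eqref{count} their common size is $\theta z_v+O(kE)$. Each is an initial segment of its former self. Using \eqref{count} again, we see that both $\max X$ and $\max Y$ are $z_v-O(kE/\theta)$. Put $b^*=\max Y$. Then $X$ has $O(kE)$ elements exceeding $b^*$.

Second, we remove these elements of $X$ while keeping $b^*$. List the elements of $\B'$ below $b^*$ in decreasing order, and divide them into blocks of $k$ consecutive elements. All but at most $2vE$ of the blocks are contained in $Y$, and we use such blocks one after another. As long as $\sigma=\max X-b^*$ is positive, choose by (d) an element $b$ of the next block with $b+\sigma\notin\A$, and make the move at
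\[
t=\max X+b.
\]
This move is permitted, and deletes $\max X$. It does not delete $b^*$, because $t-b^*=b+\sigma\notin X$. Any pair $(a',b')$ that it deletes has $b'\ge b$ and $a'\ge b+\sigma$, so the later blocks are untouched. The stage ends after $O(kE)$ moves, and so involves only the first $O(kE)$ blocks. By (b), all the elements of these blocks are at least
\[
z_v-O(k^2E/\theta)=z_v-O(k^{-7}T)>z_{v+1}.
\]
This shows that enough blocks are available, and that (d) does apply to them. It also shows that the first two stages delete no element $\le z_{v+1}$.

Third, make the move at $a+b^*$. It is permitted, since now $\max X\le b^*=\max Y$, and it deletes $a$. We have $a+b^*\le\ell+T-R\le T$. So by (c) the move deletes at most $E$ pairs with both members in $J$, and by (a) it deletes at most $2k^{61}\le E$ other pairs. The invariant therefore holds for $v+1$.

After at most $16k$ rounds, no element $\le\ell$ remains, and we empty the position by top moves. Every move has been made at a number exceeding $\ell$, and $\ell\ge a_k+b_k$ by (a).
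\end{proof}

\section{Proof of Proposition~\ref{prop2}}\label{sec5}

Let us first relate moves to peelings. Fix $i$, and measure the Frobenius coordinates of $\nu$ from $\alpha_i$ and $\beta_i$; that is, put
\[
a_j=\alpha_{i+j}-\alpha_i,\qquad b_j=\beta_{i+j}-\beta_i\qquad(j\ge1).
\]
A position $(X,Y)$ made up of such numbers corresponds to the partition whose coordinates are those of $\nu^{(i)}$ together with $\alpha_i+X$ and $\beta_i+Y$. Suppose that $t\ge1$ and $t>\max(X\cup Y)$. Since $\alpha_i,\beta_i\ge-1$, the length $h_i+t$ exceeds every coordinate of this partition. Moreover, no pair with $\alpha+\beta+1=h_i+t$ can have $\alpha\le\alpha_i$, since this would force $\beta\ge\beta_i+t$; and similarly none has $\beta\le\beta_i$. Thus the move at $t$ is exactly the peeling at $h_i+t$. As $h_{i+k}=h_i+a_k+b_k$, we obtain the following criterion.
\begin{quote}
$(*)$ If the position $(\{a_1,\dots,a_L\},\{b_1,\dots,b_L\})$ can be emptied by moves at numbers exceeding $a_k+b_k$, then $\nu^{(i+L)}$ can be reduced to $\nu^{(i)}$ by peelings at lengths exceeding $h_{i+k}$.
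\end{quote}

Next we describe a model for a random partition of $n$. Put $y=\sqrt{6n}/\pi$. Let $A$ and $B$ be independent random sets of non-negative integers, each containing $j$ independently with probability
\[
\rho(j)=\frac1{1+e^{(j+1/2)/y}}.
\]
The probability that $A$ and $B$ are the Frobenius coordinates of a given partition of $n$ is $e^{-n/y}/Z$, where by Jacobi's triple product
\[
Z=\prod_{j\ge0}\big(1+e^{-(j+1/2)/y}\big)^2=\sum_{c\in\mathbb Z}e^{-c^2/(2y)}\prod_{t\ge1}(1-e^{-t/y})^{-1}.
\]
The sum over $c$ is $\ll n^{1/4}$. By \eqref{HR}, the sets $A$ and $B$ are therefore the coordinates of some partition of $n$ with probability $\gg1/n$, and conditionally on this the partition is uniformly distributed.

\begin{proof}[Proof of Proposition~\ref{prop2}]
By the remarks above, it is enough to find an event of probability $1-O(N^{-11})$ on which, whenever $A$ and $B$ are the coordinates of a partition of $n$, that partition is flexible. The event will be the intersection of three.

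The first is that all elements of $A$ and $B$ are at most $(H-1)/2$, which ensures that $h_d\le H$. It fails with probability $\ll ye^{-H/(3y)}\ll N^{-11}$.

For an integer $z\ge-1$, put $\Sigma(z)=\sum_{j>z}\rho(j)$, so that $\Sigma(z)\asymp y\rho(z+1)$. The second event is that, for all $-1\le z\le H$, the numbers of elements of $A$ and of $B$ exceeding $z$ are both within $\max(\Sigma(z),D)^{2/3}$ of $\Sigma(z)$. By Lemma~\ref{lem3}, it fails with probability $\ll N\exp(-D^{1/3}/4)\ll N^{-11}$.

Suppose that these two events hold, that $|A|=|B|=d$, and that $0\le i\le d-D$. There are exactly $d-i\ge D$ elements of $A$ above $\alpha_i$, and as many elements of $B$ above $\beta_i$. Hence $\Sigma(\alpha_i)$ and $\Sigma(\beta_i)$ are both $(d-i)(1+O(D^{-1/3}))$. Since $\frac12\le\rho(j)e^{(j+1/2)/y}\le1$, for $z<z'$ we have
\[
\Sigma(z)-\Sigma(z')\ge\tfrac12\big(1-e^{-(z'-z)/y}\big)\Sigma(z).
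\]
It follows that $(\alpha,\beta)=(\alpha_i,\beta_i)$ satisfies
\begin{equation}\label{align}
-1\le\alpha,\beta\le H,\qquad\Sigma(\alpha)\ge D/2,\qquad|\alpha-\beta|\le CyD^{-\frac13}
\end{equation}
for an absolute constant $C$.

Now fix any integers $\alpha$ and $\beta$ satisfying \eqref{align}, and any $1\le u<U$. Put $k=k_u$, $L=k_{u+1}=k^{100}$ and $\rho=\rho(\alpha+1)$. Then $D/y\ll\rho\le\frac12$, so \eqref{kU} gives $L/\rho\ll yD^{-1/2}$; in particular $L/\rho\le N$. Consider the sets
\[
\A=\{j\ge1:\alpha+j\in A\},\qquad\B=\{j\ge1:\beta+j\in B\}.
\]
Since $|\log\rho(j)-\log\rho(j')|\le|j-j'|/y$, each integer in $[1,2L/\rho]$ lies in $\A$, and likewise in $\B$, independently with some probability $\rho'=\rho(1+O(D^{-1/3}))$. Compare the joint law of $\A$ and $\B$ on this interval with that of two independent random sets of density $\rho$. The density of the former with respect to the latter has second moment
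\[
\prod\Big(1+\frac{(\rho'-\rho)^2}{\rho(1-\rho)}\Big)\le\exp\big(O(LD^{-\frac23})\big)\le2,
\]
where the product has at most $4L/\rho$ factors. The conclusion of Lemma~\ref{lem5} depends only on the two sets within $[1,2L/\rho]$. By the Cauchy--Schwarz inequality, it therefore fails for $\A$ and $\B$ with probability at most $(2N^{-50})^{1/2}$.

Our third event is that this conclusion holds for all of the $O(N^2)$ choices of $\alpha$, $\beta$ and $u$. It fails with probability $O(N^{-23})$. When all three events hold, we may take $(\alpha,\beta)=(\alpha_i,\beta_i)$ for each $0\le i\le d-D$. Then $(*)$ supplies the peelings required in the definition of flexibility for every $1\le u<U$. The case $u=0$ is automatic, and so the proof is complete.
\end{proof}

\end{document}
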